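\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathcal E}
\def\I{\mathcal I}
\def\HH{\mathcal H}
\def\one{\mathbf 1}
\def\ctf{c^{\mathrm{TF}}}

\begin{document}

\title[Pair inequalities and the Hardy constant of fermions]{Pair distribution-energy inequalities\\ and the Hardy constant of many fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\kappa_N$ be the best constant in the Hardy inequality $\sum_i(-\Delta_i)^s\geq\kappa_N\sum_{i<j}|x_i-x_j|^{-2s}$ for $N$ fermions in $\R^d$. We find its behaviour for large $N$, for all $d$ and $s$. In the borderline case $2s=d$, left open by Frank, Hoffmann-Ostenhof, Laptev and Solovej, $1/\kappa_N$ is an explicit multiple of $\ln N$ up to a bounded error. For the Laplacian in the plane this reads $1/\kappa_N=\frac14\ln N+O(1)$, while the known upper bound was $N/4$. We also prove their conjecture that the Thomas--Fermi asymptotics hold for all $2s<d$, and show that $\kappa_N$ has a positive limit when $d<2s<d+2$. The main tool is a two-body form of Rumin's bound by the spectral density, which holds with the semiclassical constant.
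\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

Let $d\geq1$, $N\geq2$, and let $\HH_N$ be the space of functions in $L^2(\R^{dN})$ that are antisymmetric in $x_1,\dots,x_N\in\R^d$. We call \emph{state} a unit vector $\Psi$ of $\HH_N$. It describes $N$ spinless fermions. Given $s>0$, and writing $p=-i\nabla$, we want to compare the kinetic and interaction energies
\[
\E_s(\Psi)=\sum_{i=1}^N\bigl\||p_i|^s\Psi\bigr\|^2
\quad\text{and}\quad
\I_s(\Psi)=\sum_{i<j}\int_{\R^{dN}}\frac{|\Psi|^2}{|x_i-x_j|^{2s}}\,,
\]
which scale in the same way under dilations.

\begin{defn}
The \emph{fermionic Hardy constant} is
\[
\kappa_N=\kappa_N^{(d,s)}=\inf\bigl\{\E_s(\Psi)/\I_s(\Psi)\mid\Psi\text{ is a state with }\E_s(\Psi)<\infty\bigr\}.
\]
\end{defn}

We set $\widehat u(\xi)=\int e^{-i\xi\cdot x}u(x)\,dx$ and $d^*\xi=(2\pi)^{-d}d\xi$, and denote by $\omega_d$ the volume of the unit ball. The \emph{momentum distribution} of $\Psi$ is the measure $\nu$, of mass $N$, such that $\int G\,d\nu=\sum_i\langle\Psi,G(p_i)\Psi\rangle$. Thus $\E_s(\Psi)=\int|\xi|^{2s}d\nu$. The \emph{spectral density} of $|p|$ is the diagonal value of the kernel of $\Pi_\lambda=\one(|p|\leq\lambda)$, namely
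\[
F(\lambda)=(2\pi)^{-d}\omega_d\,\lambda^d .
\]
Constants written $C$ depend only on $d$ and $s$, unless an index shows otherwise.

\subsection{The borderline case}

Our main result concerns the exponent $2s=d$, at which $|x|^{-2s}$ just fails to be integrable, both at the origin and at infinity.

\begin{thm}
\label{thm:critical}
Let $2s=d$. Then for all $N\geq2$,
\begin{equation}
\label{eq:critical}
\Bigl|\frac1{\kappa_N}-\frac{\omega_d^2}{(2\pi)^d}\ln N\Bigr|\leq C .
\end{equation}
In particular, every state of $N$ fermions in the plane satisfies
\begin{equation}
\label{eq:plane}
\sum_{i<j}\int_{\R^{2N}}\frac{|\Psi|^2}{|x_i-x_j|^2}\leq\Bigl(\frac{\ln N}4+C\Bigr)\int_{\R^{2N}}|\nabla\Psi|^2 ,
\end{equation}
and $\kappa_N^{(2,1)}\ln N\to4$ when $N\to\infty$.
\end{thm}

Many-particle Hardy inequalities were studied for $s=1$ by M.~and T.~Hoffmann-Ostenhof, Laptev and Tidblom \cite{HHLT}, who proved that $\kappa_N^{(d,1)}\geq d^2/N$. This gives \eqref{eq:plane} with the factor $N/4$, which is to our knowledge the best earlier bound in the plane. Finding the asymptotics of $\kappa_N$ for $2s=d$ is posed as an open problem by Frank, T.~Hoffmann-Ostenhof, Laptev and Solovej; see remark (e) after \cite[Thm.~1]{FHLS}. In an appendix they conjecture the order of $\kappa_N$ in the plane and prove the corresponding upper bound. The essential new point in Theorem~\ref{thm:critical} is therefore the lower bound on $\kappa_N$.

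Since the error in \eqref{eq:critical} is bounded, the number of particles at which a planar gas collapses is determined up to a constant factor.

\begin{cor}
\label{cor:collapse}
Let $d=2$ and $0<g\leq\kappa_2^{(2,1)}$. The form $\E_1-g\,\I_1$ is bounded from below on the states of $\HH_N$ if and only if $N\leq N_c(g)$, where
\[
C^{-1}e^{4/g}\leq N_c(g)\leq Ce^{4/g}.
\]
\end{cor}

\subsection{The other exponents}

When $2s<d$, distant pairs dominate, and one expects a mean-field description. Let
\[
D(\sigma)=\frac12\iint\frac{\sigma(x)\sigma(y)}{|x-y|^{2s}}\,dx\,dy,
\qquad
\tau_{d,s}=\inf_\sigma\frac{\bigl(\int\sigma\bigr)^{1-2s/d}\int\sigma^{1+2s/d}}{D(\sigma)}\,,
\]
where $\sigma\geq0$ runs over the non-zero functions of $L^1\cap L^{1+2s/d}(\R^d)$. By the Hardy--Littlewood--Sobolev inequality \cite[Thm.~4.3]{LL}, $D$ is continuous on this space and $\tau_{d,s}>0$. The Thomas--Fermi constant is defined, for any $s>0$, by
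\begin{equation}
\label{eq:ctf}
\int_0^yF^{-1}(u)^{2s}\,du=\ctf\,y^{1+2s/d},
\quad\text{that is}\quad
\ctf=\frac d{d+2s}\,(2\pi)^{2s}\,\omega_d^{-2s/d}.
\end{equation}

\begin{thm}
\label{thm:sub}
For all $0<2s<d$, one has $\displaystyle\lim_{N\to\infty}N^{1-2s/d}\kappa_N=\tau_{d,s}\,\ctf$.
\end{thm}

For $d=3$ and $s=1/2$ this is the Chandrasekhar limit, obtained by Lieb and Yau \cite{LY} after work of Lieb and Thirring \cite{LT}. It was extended to $s\leq1$ in \cite[Thm.~1]{FHLS}, with a rate of convergence, and conjectured for $s>1$ in remark (c) there. Our proof treats all $s$ at once, but gives no rate.

When $2s>d$, close pairs dominate. This range is also left open in \cite{FHLS}, apart from the value $\kappa_N^{(1,1)}=1/2$ found in \cite{HHLT}.

\begin{thm}
\label{thm:super}
For all $d$ and $s$, the sequence $\kappa_N$ is non-increasing. If $d<2s<d+2$, its limit is positive. If $2s\geq d+2$, then $\kappa_N=0$ for all $N$.
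\end{thm}

\subsection{Pair distribution and spectral density}

The lower bounds on $\kappa_N$ in these three theorems come from the following inequality, and from a localized form of it.

\begin{thm}
\label{thm:pair}
Let $h\neq0$ be a real even Schwartz function on $\R^d$, with $\widehat h$ supported in $\{|\xi|\leq\mu\}$. Then every state satisfies
\begin{equation}
\label{eq:pair}
\sum_{i<j}\int_{\R^{dN}}h(x_i-x_j)^2|\Psi|^2\leq\|h\|_2^2\int_{\R^d}F(|\xi|+2\mu)\,d\nu(\xi).
\end{equation}
The right side cannot be multiplied by a factor smaller than $1$ and independent of $N$.
\end{thm}

The idea is taken from Rumin's proof of the Lieb--Thirring inequality \cite[\S3.1]{Rumin}. There, a state is cut at a spectral level $\lambda$. The part below this level has density at most $F(\lambda)$, whatever the state, and one may choose the level after fixing the point at which the density is evaluated. We apply this to the slower particle of a pair, and we take as level \emph{the momentum of the faster one}. In \cite{Rumin}, the interference between the parts below and above the level causes a loss in the constant. Here the part above the level is the same pair counted in the opposite order, and nothing is lost. For one-body inequalities that approach the semiclassical constant at the price of a gradient term, see \cite{Nam,SS}.

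Theorem~\ref{thm:pair} suggests the constant in \eqref{eq:critical}. A particle of momentum $\xi$ sees the slower ones with a density at most $F(|\xi|)$. Antisymmetry suppresses the distances below $1/|\xi|$, and at this density the $N$ particles are used up at a distance of order $N^{1/d}/|\xi|$. The integral of $F(|\xi|)|z|^{-d}$ between these two radii is $(2\pi)^{-d}\omega_d^2|\xi|^d\ln N$. The three ranges of distances are estimated in \S\ref{sec:pair} and added up in \S\ref{sec:hardy}. Theorem~\ref{thm:sub} is proved in \S\ref{sec:TF}.

\section{The pair inequalities}
\label{sec:pair}

\subsection{Ordering the momenta}

For $u\in L^2(\R^d)$, the annihilation operator from $\HH_N$ to $\HH_{N-1}$ is
\[
a(u)\Psi=\sqrt N\int\overline{u(x_1)}\,\Psi(x_1,\cdot)\,dx_1 .
\]
These operators anticommute, and the Pauli principle states that
\begin{equation}
\label{eq:pauli}
\|a(u)\|\leq\|u\|_2 .
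\end{equation}
We shall apply \eqref{eq:pauli} to the kernel of $\Pi_\lambda$, as is often done in the study of the Fermi gas; see e.g.\ \cite{FGHP}.

We regard $\Psi$ as a function of $(x_1,x_2)$ with values in $L^2(\R^{d(N-2)})$, and write $\widehat\Psi$ for its Fourier transform in these two variables. Let $h$ be as in Theorem~\ref{thm:pair}, and let $h\Psi$ stand for $h(x_1-x_2)\Psi$. Then
\begin{equation}
\label{eq:shift}
\widehat{h\Psi}(\eta_1,\eta_2)=\int\widehat h(\zeta)\,\widehat\Psi(\eta_1-\zeta,\eta_2+\zeta)\,d^*\zeta ,
\end{equation}
so that multiplication by $h$ moves each momentum by at most $\mu$. We define a measure on ordered pairs of momenta by
\[
dm_h(\eta_1,\eta_2)=N(N-1)\,\one(|\eta_2|\leq|\eta_1|)\,\bigl\|\widehat{h\Psi}(\eta_1,\eta_2)\bigr\|^2\,d^*\eta_1\,d^*\eta_2 .
\]
As $h$ is even, $h\Psi$ is antisymmetric in $(x_1,x_2)$, and the two orderings carry the same weight. Hence the total mass of $m_h$ is
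\begin{equation}
\label{eq:mass}
m_h(\R^{2d})=\frac{N(N-1)}2\,\|h\Psi\|^2=\sum_{i<j}\int h(x_i-x_j)^2|\Psi|^2 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:pair}}

By \eqref{eq:mass}, the inequality \eqref{eq:pair} is the case $A=0$, $B=\Lambda=\infty$ of the next statement. Its sharpness is checked in \S\ref{sec:fermi}.

\begin{prop}
\label{prop:main}
For $0\leq A\leq B\leq\infty$ and $0\leq\Lambda\leq\infty$, one has
\[
m_h\bigl(A\leq|\eta_1|\leq B,\ |\eta_2|\leq\Lambda\bigr)\leq\|h\|_2^2\int_{A-\mu\leq|\xi|\leq B+\mu}F\bigl(\min(|\xi|+2\mu,\Lambda+\mu)\bigr)\,d\nu(\xi).
\]
\end{prop}

\begin{proof}
Fix $\eta_1=\eta$ and let $\lambda=\min(|\eta|,\Lambda)$. By \eqref{eq:shift}, the values of $\widehat{h\Psi}(\eta,\eta_2)$ for $|\eta_2|\leq\lambda$ do not change if $\Psi$ is replaced by $\Psi'=\one(|p_2|\leq\lambda+\mu)\Psi$. We make this replacement, extend the integration to all $\eta_2$, and use Plancherel's formula in this variable. This gives
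\begin{equation}
\label{eq:step1}
N(N-1)\int_{|\eta_2|\leq\lambda}\bigl\|\widehat{h\Psi}(\eta,\eta_2)\bigr\|^2d^*\eta_2\leq\int\|U(x)\|^2dx ,
\end{equation}
where
\[
U(x)=\sqrt{N(N-1)}\int e^{-i\eta\cdot y}h(y-x)\,\Psi'(y,x)\,dy .
\]
Let $\varphi_{\eta,x}(y)=e^{i\eta\cdot y}h(y-x)$. Write also $(\Pi_{\lambda+\mu}u)(x)=\langle e_x,u\rangle$, so that $\|e_x\|_2^2=F(\lambda+\mu)$. Then $U(x)=a(e_x)a(\varphi_{\eta,x})\Psi$, and \eqref{eq:pauli} yields
\begin{equation}
\label{eq:step2}
\|U(x)\|^2\leq F(\lambda+\mu)\,\|a(\varphi_{\eta,x})\Psi\|^2 .
\end{equation}
The function $x\mapsto a(\varphi_{\eta,x})\Psi$ is the convolution of $h$ with $y\mapsto\sqrt N e^{-i\eta\cdot y}\Psi(y,\cdot)$. Therefore
\begin{equation}
\label{eq:step3}
\int\|a(\varphi_{\eta,x})\Psi\|^2dx=\int|\widehat h(\xi-\eta)|^2\,d\nu(\xi).
\end{equation}
By \eqref{eq:step1}--\eqref{eq:step3}, the mass to be estimated is at most
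\[
\int\Bigl(\int_{A\leq|\eta|\leq B}F\bigl(\min(|\eta|,\Lambda)+\mu\bigr)\,|\widehat h(\xi-\eta)|^2\,d^*\eta\Bigr)d\nu(\xi).
\]
The result follows, since $|\xi-\eta|\leq\mu$ on the support of the integrand and $\int|\widehat h|^2d^*\eta=\|h\|_2^2$.
\end{proof}

\subsection{Fast pairs and slow pairs}

Proposition~\ref{prop:main} is wasteful in two situations. For very large $|\eta_1|$, it ignores that there are only $N$ particles. For momenta smaller than $\mu$, it ignores that $\Psi$ vanishes when $x_1=x_2$.

From now on we fix a real radial function $h\neq0$, with $\widehat h$ smooth and supported in the unit ball. We set $h_\mu(z)=h(\mu z)$ and $m_\mu=m_{h_\mu}$.

\begin{prop}
\label{prop:ends}
For $L\geq2$ and $0<\alpha<d+2$, one has
\begin{align}
m_\mu\bigl(|\eta_1|>L\mu\bigr)&\leq N\|h\|_\infty^2\;\nu\bigl(|\xi|>(L-1)\mu\bigr),\label{eq:fast}\\
m_\mu\bigl(|\eta_1|\leq2\mu\bigr)&\leq C_{\alpha,h}\int_{|\xi|\leq3\mu}\bigl(|\xi|/\mu\bigr)^\alpha\,d\nu(\xi).\label{eq:slow}
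\end{align}
\end{prop}

\begin{proof}
By a dilation we may take $\mu=1$. On the set $\{|\eta_1|>L\}$, formula \eqref{eq:shift} allows us to replace $\Psi$ by $\one(|p_1|>L-1)\Psi$. The squared norm of this function is $\nu(|\xi|>L-1)/N$, which gives \eqref{eq:fast}.

On the set $\{|\eta_2|\leq|\eta_1|\leq2\}$, we may likewise replace $\Psi$ by $\Phi=(\Pi_3\otimes\Pi_3)\Psi$, where the projections act on $x_1$ and $x_2$. A function $\Theta\in L^2$ whose Fourier transform in $(x_1,x_2)$ has bounded support is smooth in these variables. For such functions we consider the seminorms
\[
[\Theta]_z=\Bigl(N(N-1)\int\|\Theta(y+z,y)\|^2dy\Bigr)^{1/2},\qquad z\in\R^d .
\]
Then
\begin{equation}
\label{eq:slow1}
m_1(|\eta_1|\leq2)\leq N(N-1)\|h\Phi\|^2=\int h(z)^2\,[\Phi]_z^2\,dz .
\end{equation}
Since $\Phi(y,y)=0$, one has $\Phi(y+z,y)=\int_0^1z\cdot\nabla_1\Phi(y+tz,y)\,dt$. Minkowski's inequality gives
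\begin{equation}
\label{eq:slow2}
[\Phi]_z\leq|z|\sup_{|e|=1,\ z'\in\R^d}[\,e\cdot p_1\Phi\,]_{z'} .
\end{equation}

Let $f$ and $g$ be bounded functions with bounded support. Write $(f(p)u)(x)=\langle f_x,u\rangle$, so that $\|f_x\|_2^2=\int|f|^2d^*\xi$, and similarly for $g$. By \eqref{eq:pauli},
\begin{equation}
\label{eq:slow3}
[f(p_1)g(p_2)\Psi]_z^2=\int\|a(g_y)a(f_{y+z})\Psi\|^2dy\leq\int|g|^2d^*\xi\int|f|^2d\nu .
\end{equation}
By anticommutation, the same bound holds with $f$ and $g$ exchanged on the right.

Now let $\lambda_k=3\cdot2^{-k}$, $Q_k=\Pi_{\lambda_k}-\Pi_{\lambda_{k+1}}$ and $\nu_k=\nu(\lambda_{k+1}<|\xi|\leq\lambda_k)$. One has the telescopic sum
\[
\Phi=\sum_{k\geq0}\bigl(Q_k\otimes\Pi_{\lambda_k}+\Pi_{\lambda_{k+1}}\otimes Q_k\bigr)\Psi .
\]
It converges in $L^2$. As the frequencies are bounded, it also converges pointwise in $(x_1,x_2)$, together with its derivatives. We apply $e\cdot p_1$ and estimate each term by \eqref{eq:slow3}, integrating the factor that contains $Q_k$ against $\nu$. Fatou's lemma and the Cauchy--Schwarz inequality give, for all $z$,
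\[
[\,e\cdot p_1\Phi\,]_z\leq2\sum_{k\geq0}\lambda_kF(\lambda_k)^{1/2}\nu_k^{1/2}
\leq C\Bigl(\sum_{k\geq0}\lambda_k^{d+2-\alpha}\Bigr)^{1/2}\Bigl(\sum_{k\geq0}\lambda_k^\alpha\nu_k\Bigr)^{1/2}.
\]
The first sum on the right is finite, and the second is at most $2^\alpha\int_{|\xi|\leq3}|\xi|^\alpha d\nu$. With \eqref{eq:slow1} and \eqref{eq:slow2}, this proves \eqref{eq:slow}.
\end{proof}

\section{The Hardy constant for $2s\geq d$}
\label{sec:hardy}

\subsection{Summing over the scales}
\label{sec:scales}

In this subsection we only assume that $0<2s<d+2$. We normalize the radial function $h$ by $\int_0^\infty h(re)^2r^{2s-1}dr=1$, where $|e|=1$. Then
\begin{equation}
\label{eq:FdlL}
|z|^{-2s}=\int_0^\infty\mu^{2s}\,h_\mu(z)^2\,\frac{d\mu}\mu\,.
\end{equation}
This is a decomposition in the spirit of Fefferman and de la Llave \cite{FdlL}, with pieces localized in frequency instead of space. By \eqref{eq:mass},
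\begin{equation}
\label{eq:I}
\I_s(\Psi)=\int_0^\infty\mu^{2s}\,m_\mu(\R^{2d})\,\frac{d\mu}\mu\,.
\end{equation}
Since $\|h_\mu\|_2^2F(\mu t)=\|h\|_2^2F(t)$, the bounds of \S\ref{sec:pair} are integrals against $\nu$ of functions of $t=|\xi|/\mu$. For any such function $G\geq0$, a change of variable gives
\begin{equation}
\label{eq:mellin}
\int_0^\infty\mu^{2s}\int G(|\xi|/\mu)\,d\nu(\xi)\,\frac{d\mu}\mu=\E_s(\Psi)\int_0^\infty G(t)\,\frac{dt}{t^{1+2s}}\,.
\end{equation}

Let $L\geq2$, and split $m_\mu$ at $|\eta_1|=2\mu$ and $|\eta_1|=L\mu$. On the first part we use \eqref{eq:slow}, with a fixed $\alpha$ such that $2s<\alpha<d+2$. On the second we use Proposition~\ref{prop:main} with $\Lambda=\infty$, and on the third \eqref{eq:fast}. Then \eqref{eq:I} and \eqref{eq:mellin} yield
\begin{equation}
\label{eq:master}
\frac1{\kappa_N}\leq C+\|h\|_2^2\int_1^{L+1}F(t+2)\,\frac{dt}{t^{1+2s}}+\frac{CN}{(L-1)^{2s}}\,.
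\end{equation}

\subsection{The free Fermi gas and asymptotic sharpness}
\label{sec:fermi}

The opposite bounds come from the usual determinants of localized plane waves. We give the details, because we need all $s>0$ and a control of the errors.

For $0<\varepsilon\leq1/4$, there is a smooth function $\chi_\varepsilon\geq0$, supported in $[-\varepsilon,1+\varepsilon]^d$ and equal to $1$ on $[\varepsilon,1-\varepsilon]^d$, such that
\begin{equation}
\label{eq:chi}
\sum_{l\in\Z^d}\chi_\varepsilon(x-l)^2=1
\quad\text{and}\quad
|\partial^\beta\chi_\varepsilon|\leq C_\beta\,\varepsilon^{-|\beta|}.
\end{equation}
Indeed, let $\vartheta$ be smooth and non-decreasing, with $\vartheta(t)=0$ for $t\leq-1$ and $\vartheta(t)=\pi/2$ for $t\geq1$. One can take the product over the coordinates of the function $\sin\vartheta(t/\varepsilon)\cos\vartheta((t-1)/\varepsilon)$.

The probability measure $|\widehat{\chi_\varepsilon}|^2d^*\xi$ has a moment of order $2s$ at most $C\varepsilon^{-2s}$. This follows from \eqref{eq:chi} for integer $s$, and then from Jensen's inequality for all $s$.

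Enumerate $2\pi\Z^d$ as $k_1,k_2,\dots$ by increasing length. By \eqref{eq:chi}, the functions $u_j=\chi_\varepsilon e^{ik_j\cdot x}$ are orthonormal. The cubes of side $2\pi$ centred at $k_1,\dots,k_{j-1}$ cover $\{|\xi|<|k_j|-\pi\sqrt d\}$, so that $|k_j|\leq F^{-1}(j-1)+\pi\sqrt d$. We use \eqref{eq:ctf} and the elementary inequality
\begin{equation}
\label{eq:elem}
(x+y)^{2s}\leq(1+\varepsilon)^{2s}x^{2s}+(1+\varepsilon^{-1})^{2s}y^{2s}\qquad(x,y\geq0)
\end{equation}
to get, for all $M$,
\begin{equation}
\label{eq:trialE}
\sum_{j=1}^M\bigl\||p|^su_j\bigr\|^2\leq(1+\varepsilon)^{2s}\,\ctf M^{1+2s/d}+CM\varepsilon^{-4s}.
\end{equation}
For $N$ particles we shall take $\varepsilon=\varepsilon_N=\frac14N^{-1/(4d)}$. If $M\leq N$, the last term is then at most $CN^{1+s/d}$.

Let $\Psi$ be the Slater determinant of any $N$ orthonormal functions. Let $\gamma$ be the projection on their span, and $\rho$ its density. Then $\E_s(\Psi)$ is the sum of their energies, and for a bounded even function $w\geq0$,
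\begin{equation}
\label{eq:trialI}
\begin{split}
\sum_{i<j}\int w(x_i-x_j)|\Psi|^2&=\frac12\iint w(x-y)\bigl(\rho(x)\rho(y)-|\gamma(x,y)|^2\bigr)\,dx\,dy\\
&\geq\frac12\iint w(x-y)\rho(x)\rho(y)\,dx\,dy-\frac N2\|w\|_\infty .
\end{split}
\end{equation}

We can now check the sharpness of \eqref{eq:pair}. Dilate $u_1,\dots,u_N$ so that the unit cube becomes a cube $Q$, and let $N\to\infty$. By \eqref{eq:trialI}, the left side of \eqref{eq:pair} is at least
\[
(1+o(1))\,\frac{N^2}{2|Q|^2}\iint_{Q\times Q}h(x-y)^2\,dx\,dy .
\]
By \eqref{eq:elem} and \eqref{eq:trialE} with $2s=d$, its right side is at most $(1+o(1))\|h\|_2^2N^2/(2|Q|)$. The ratio of the leading terms tends to $1$ when $Q$ gets large.

\subsection{Proof of Theorem~\ref{thm:critical}}

Let $2s=d$. The normalization of $h$ then means that $\|h\|_2^2=d\,\omega_d$. We take $L=N^{1/d}+1$ in \eqref{eq:master}, which makes the last term constant. Since $(t+2)^d\leq t^d+Ct^{d-1}$ for $t\geq1$, we find
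\[
\frac1{\kappa_N}\leq\frac{d\,\omega_d^2}{(2\pi)^d}\ln\bigl(N^{1/d}+2\bigr)+C\leq\frac{\omega_d^2}{(2\pi)^d}\ln N+C .
\]

Conversely, let $\Psi$ be the determinant of $u_1,\dots,u_N$. Here $\ctf=(2\pi)^d/(2\omega_d)$, and \eqref{eq:trialE} gives
\[
\E_s(\Psi)\leq\frac{(2\pi)^d}{2\omega_d}\,N^2\,(1+C\varepsilon_N).
\]
The density of $\Psi$ equals $N$ on a cube $Q$ of side $1-2\varepsilon_N$, and $|Q\cap(Q+z)|\geq1-2d\varepsilon_N-d|z|$. We apply \eqref{eq:trialI} to $w(z)=|z|^{-d}\one(N^{-1/d}\leq|z|\leq1)$. This function satisfies $w\leq N$, $\int w=\omega_d\ln N$ and $\int|z|w\leq C$. Hence
\[
\I_s(\Psi)\geq\frac{N^2}2\bigl((1-2d\varepsilon_N)\,\omega_d\ln N-C\bigr).
\]
As $\varepsilon_N\ln N$ is bounded, we obtain $1/\kappa_N\geq(2\pi)^{-d}\omega_d^2\ln N-C$. This proves \eqref{eq:critical}. For $d=2$ the coefficient is $\pi^2/(2\pi)^2=1/4$.

\subsection{Proof of Theorem~\ref{thm:super} and Corollary~\ref{cor:collapse}}

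By density and Fatou's lemma, the infimum defining $\kappa_N$ may be taken over smooth compactly supported states. Let $\Psi$ be such a state, with all its variables confined to a ball. Let $u\in C_c^\infty(\R^d)$ be a unit vector supported outside this ball.

The normalized product $u\wedge\Psi\in\HH_{N+1}$ is a sum of $N+1$ terms with disjoint supports, so that $\I_s(u\wedge\Psi)\geq\I_s(\Psi)$. Two different terms have disjoint supports in two of the variables, and a one-body operator acts on at most one of these. Therefore
\[
\E_s(u\wedge\Psi)=\E_s(\Psi)+\bigl\||p|^su\bigr\|^2 .
\]
The last term can be made arbitrarily small by dilating and translating $u$. This shows that $\kappa_{N+1}\leq\kappa_N$.

If $d<2s<d+2$, we let $L\to\infty$ in \eqref{eq:master}. The integral converges, and $1/\kappa_N\leq C$. If $2s\geq d+2$ and $e$ is a unit vector, the function $e\cdot(x_1-x_2)\exp(-|x_1|^2-|x_2|^2)$ has finite $\E_s$ and infinite $\I_s$. Thus $\kappa_N\leq\kappa_2=0$. Theorem~\ref{thm:super} is proved.

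By scaling, the form $\E_1-g\,\I_1$ is bounded from below on states exactly when $g\leq\kappa_N$. In the plane $\kappa_N$ decreases to $0$, so this condition reads $N\leq N_c$, where $1/\kappa_{N_c}\leq1/g<1/\kappa_{N_c+1}$. By \eqref{eq:critical}, $|\ln N_c-4/g|\leq C$, which is Corollary~\ref{cor:collapse}.

\section{The Thomas--Fermi limit}
\label{sec:TF}

In this section $0<2s<d$. We write $n=N^{1/d}$ and $\Gamma=(\tau_{d,s}\ctf)^{-1}$, so that Theorem~\ref{thm:sub} reads $1/\kappa_N\sim\Gamma n^{d-2s}$. Because of the scale invariance, a state may carry energy at many scales at once. We first treat a regular interaction, and then use \S\ref{sec:pair} to reduce to this case, one range of scales at a time.

\subsection{Regular interactions}

The next bound is a coherent state estimate of a familiar kind; compare \cite{FLS,GR}. We use the discrete frames of \cite{DGM}, for which the exclusion principle is exact.

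\begin{prop}
\label{prop:regular}
Let $w$ be an even Lipschitz function with $0\leq w(z)\leq|z|^{-2s}$, and let $0<\delta\leq1/4$. Then for all $M\geq2$, every state $\Psi\in\HH_M$ satisfies
\[
\sum_{i<j}\int w(x_i-x_j)|\Psi|^2\leq(1+2\delta)^{4s}\,\Gamma M^{1-2s/d}\bigl(\E_s(\Psi)+C_\delta M\bigr)+C_w\,\delta M^2 .
\]
\end{prop}

\begin{proof}
Let $\chi(x)=\chi_\delta(x/\delta)$, with $\chi_\delta$ as in \eqref{eq:chi}. It is supported in a cube of side $b=(1+2\delta)\delta$, and $\|\chi\|_2^2=\delta^d$. Choose $\theta$ uniformly at random in $[0,\delta)^d$, and set
\[
\varphi_{y,k}(x)=b^{-d/2}\chi(x-y)\,e^{ik\cdot x},\qquad y\in\theta+\delta\Z^d,\quad k\in\tfrac{2\pi}b\Z^d .
\]
Parseval's identity gives $\sum_k|\langle\varphi_{y,k},u\rangle|^2=\int\chi(x-y)^2|u(x)|^2dx$. Hence, for each $\theta$, the numbers
\[
\bigl|\langle\varphi_{y_1,k_1}\otimes\dots\otimes\varphi_{y_M,k_M},\Psi\rangle\bigr|^2
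\]
define a probability on the $M$-tuples of labels $(y_i,k_i)$. By antisymmetry, these $M$ labels are almost surely distinct. We denote by $\mathbb E$ the expectation over $\theta$ and the labels.

Given $\theta$, the probability of $(y_1,\dots,y_M)$ is $\int\prod_i\chi(x_i-y_i)^2|\Psi|^2$, and $|x_i-y_i|\leq C\delta$ in this integral. As $w$ is Lipschitz,
\begin{equation}
\label{eq:reg1}
\sum_{i<j}\int w(x_i-x_j)|\Psi|^2\leq\mathbb E\sum_{i<j}w(y_i-y_j)+C_w\,\delta M^2 .
\end{equation}

Averaging over $\theta$ and computing as in \eqref{eq:step3}, the expected number of indices $i$ with $k_i=k$ is
\[
\delta^{-d}\int_{\R^d}\|a(\varphi_{y,k})\Psi\|^2dy=\int(\delta b)^{-d}\,|\widehat\chi(\xi-k)|^2\,d\nu(\xi).
\]
For each $\xi$, the weights $(\delta b)^{-d}|\widehat\chi(\xi-k)|^2$ have sum $1$ over $k$ by Parseval's identity, and they decay rapidly in $|\xi-k|$. So, with $r=\pi\sqrt d/b$, the inequality \eqref{eq:elem} gives
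\begin{equation}
\label{eq:reg2}
\mathbb E\sum_i(|k_i|+r)^{2s}\leq(1+\delta)^{2s}\E_s(\Psi)+C_\delta M .
\end{equation}

Now fix $M$ distinct labels, and let $M_y$ be the number of indices with $y_i=y$. Let $\sigma$ be equal to $\delta^{-d}M_y$ on $y+[0,\delta)^d$, so that $\int\sigma=M$. By the assumptions on $w$ and the definition of $\tau_{d,s}$,
\begin{equation}
\label{eq:reg3}
\sum_{i<j}w(y_i-y_j)-C_w\,\delta M^2\leq D(\sigma)\leq\tau_{d,s}^{-1}M^{1-2s/d}\,\delta^{-2s}\sum_yM_y^{1+2s/d}.
\end{equation}
For a given $y$, the cubes of side $2\pi/b$ centred at the $k_i$ with $y_i=y$ have disjoint interiors. Their union $U_y$ has measure $M_yb^{-d}$ for $d^*\xi$. Among the sets of this measure, the centred ball minimizes the integral of $|\xi|^{2s}$. Hence by \eqref{eq:ctf},
\begin{equation}
\label{eq:reg4}
\sum_{i:\,y_i=y}(|k_i|+r)^{2s}\geq b^d\int_{U_y}|\xi|^{2s}\,d^*\xi\geq\ctf\,b^{-2s}M_y^{1+2s/d}.
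\end{equation}
We insert \eqref{eq:reg4} in \eqref{eq:reg3} and take the expectation. The result follows from \eqref{eq:reg1} and \eqref{eq:reg2}, since $b/\delta=1+2\delta$.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:sub}}

Fix $0<\varepsilon<1$ and $K>1$, and let $N$ be so large that $\varepsilon n\geq2$. Let $\Psi$ be a state of finite energy, and $h$ be as in \S\ref{sec:scales}.

We first show that at the scale $\mu$, only the momenta comparable to $n\mu$ matter. Let
\[
S_\mu=\{\varepsilon n\mu\leq|\eta_2|\leq|\eta_1|\leq n\mu/\varepsilon\}.
\]
The other ordered pairs lie in one of the three sets
\[
\{|\eta_1|\leq2\mu\},\qquad\{|\eta_1|\geq2\mu,\ |\eta_2|\leq\varepsilon n\mu\},\qquad\{|\eta_1|>n\mu/\varepsilon\}.
\]
We estimate their masses by \eqref{eq:slow}, by Proposition~\ref{prop:main} with $\Lambda=\varepsilon n\mu$, and by \eqref{eq:fast} respectively. By \eqref{eq:mellin}, their contribution to \eqref{eq:I} is at most $\E_s(\Psi)$ times
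\[
C+C\int_1^\infty\min(t,\varepsilon n)^d\,\frac{dt}{t^{1+2s}}+CN(\varepsilon/n)^{2s}.
\]
Since $0<2s<d$ and $\varepsilon n\geq2$, this gives
\begin{equation}
\label{eq:reduce}
\I_s(\Psi)\leq\int_0^\infty\mu^{2s}m_\mu(S_\mu)\,\frac{d\mu}\mu+C\bigl(\varepsilon^{d-2s}+\varepsilon^{2s}\bigr)\,n^{d-2s}\,\E_s(\Psi).
\end{equation}

Next we group the scales. For $v>0$, let
\[
R_v=\{\varepsilon nv/2\leq|\xi|\leq2Knv/\varepsilon\},\qquad P_i^v=\one_{R_v}(p_i),\qquad
w_v=\int_v^{Kv}\mu^{2s}h_\mu^2\,\frac{d\mu}\mu\,.
\]
If $v\leq\mu\leq Kv$, then by \eqref{eq:shift} the value of $m_\mu(S_\mu)$ does not change when $\Psi$ is replaced by $P_1^vP_2^v\Psi$. This function is still antisymmetric in $(x_1,x_2)$. Thus, as in \eqref{eq:mass},
\[
m_\mu(S_\mu)\leq\frac{N(N-1)}2\,\|h_\mu P_1^vP_2^v\Psi\|^2 .
\]
For each $\mu$, the set $\{v\mid v\leq\mu\leq Kv\}$ has measure $\ln K$ for $dv/v$. Consequently,
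\begin{equation}
\label{eq:blocks}
\int_0^\infty\mu^{2s}m_\mu(S_\mu)\,\frac{d\mu}\mu\leq\frac1{\ln K}\int_0^\infty\langle\Psi,W_v\Psi\rangle\,\frac{dv}v\,,
\end{equation}
where $W_v=\sum_{i<j}P_i^vP_j^v\,w_v(x_i-x_j)\,P_i^vP_j^v$.

We claim that
\begin{equation}
\label{eq:claim}
\langle\Psi,W_v\Psi\rangle\leq(\Gamma+o(1))\,n^{d-2s}\int_{R_v}|\xi|^{2s}\,d\nu ,
\end{equation}
where $o(1)\to0$ when $N\to\infty$ at fixed $\varepsilon$ and $K$, uniformly in $v$ and $\Psi$. As $w_v(z)=v^{2s}w_1(vz)$, a dilation reduces this to $v=1$. The function $w_1$ is Lipschitz and independent of $N$, and $0\leq w_1\leq|z|^{-2s}$ by \eqref{eq:FdlL}. For $J\subset\{1,\dots,N\}$, let
\[
\Psi_J=\prod_{i\in J}P_i^1\prod_{i\notin J}(1-P_i^1)\,\Psi
\quad\text{and}\quad
E_J=\sum_{i\in J}\bigl\||p_i|^s\Psi_J\bigr\|^2 .
\]
The operator $W_1$ commutes with all the $P_i^1$, so that
\[
\langle\Psi,W_1\Psi\rangle=\sum_J\ \sum_{i<j\text{ in }J}\int w_1(x_i-x_j)|\Psi_J|^2
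\quad\text{and}\quad
\int_{R_1}|\xi|^{2s}d\nu=\sum_JE_J .
\]
The function $\Psi_J$ is antisymmetric in the $M=|J|\leq N$ variables of $J$, and
\[
M\|\Psi_J\|^2\leq(\varepsilon n/2)^{-2s}E_J .
\]
We apply Proposition~\ref{prop:regular} in these variables and integrate over the others. The term of index $J$ is then at most $n^{d-2s}E_J$ times
\[
(1+2\delta)^{4s}\,\Gamma\bigl(1+C_\delta(\varepsilon n/2)^{-2s}\bigr)+C_{w_1}\delta\,(\varepsilon/2)^{-2s}.
\]
This factor is arbitrarily close to $\Gamma$ if we choose first $\delta$ small and then $N$ large. This proves \eqref{eq:claim}.

For $\xi\neq0$, the set $\{v\mid\xi\in R_v\}$ has measure $\ln(4K/\varepsilon^2)$ for $dv/v$. Hence \eqref{eq:reduce}--\eqref{eq:claim} give
\[
\limsup_{N\to\infty}\frac1{n^{d-2s}\kappa_N}\leq\Gamma\,\frac{\ln(4K/\varepsilon^2)}{\ln K}+C\bigl(\varepsilon^{d-2s}+\varepsilon^{2s}\bigr).
\]
Letting $K\to\infty$ and then $\varepsilon\to0$, we get $\liminf N^{1-2s/d}\kappa_N\geq\tau_{d,s}\ctf$.

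\subsection{Proof of the upper bound in Theorem~\ref{thm:sub}}

Let $\sigma=\sum_l\sigma_l\one_{Q_l}$ be a finite sum, with $\sigma_l>0$, disjoint closed cubes $Q_l$ and $\int\sigma=1$. Choose integers $N_l=N\sigma_l|Q_l|+O(1)$ of sum $N$. For each $l$, take the functions $u_1,\dots,u_{N_l}$ of \S\ref{sec:fermi}, with $\varepsilon=\varepsilon_N$, and move them by the translation and unitary dilation that map the unit cube to $Q_l$.

For large $N$, the families attached to different cubes have disjoint supports. We thus have $N$ orthonormal functions, and we call $\Psi$ their determinant. By \eqref{eq:trialE},
\[
\E_s(\Psi)\leq(1+o(1))\,\ctf N^{1+2s/d}\int\sigma^{1+2s/d}.
\]
The density of $\Psi$, divided by $N$, tends to $\sigma$ in $L^1$. We apply \eqref{eq:trialI} to $w=\min(|z|^{-2s},K)$, and let $N\to\infty$ and then $K\to\infty$. This gives $\liminf N^{-2}\I_s(\Psi)\geq D(\sigma)$, whence
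\[
\limsup_{N\to\infty}N^{1-2s/d}\kappa_N\leq\ctf\,\frac{\int\sigma^{1+2s/d}}{D(\sigma)}\,.
\]
Such functions $\sigma$ are dense among the probability densities of $L^1\cap L^{1+2s/d}$. The infimum of the right side is therefore $\tau_{d,s}\ctf$, and Theorem~\ref{thm:sub} is proved.

\subsection{Remaining questions}

The proof of Theorem~\ref{thm:critical} is sharp only at the intermediate distances. The two ends, treated in Proposition~\ref{prop:ends}, contribute to the bounded term in \eqref{eq:critical}, and we have not shown that this term converges. Nor have we computed the positive limit in Theorem~\ref{thm:super}. As far as we know, its value is known only for $d=s=1$.

\end{document}
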